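\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\rbb}{\mathbb{R}}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\dbbc}{\bar{\mathbb{D}}}
\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\kk}{\mathcal{K}}
\newcommand*{\mcal}{\mathscr{M}}
\newcommand*{\cc}{\mathscr{C}}
\newcommand*{\pp}{\mathscr{P}}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\jd}[1]{\mathscr N(#1)}
\newcommand*{\ob}[1]{\mathscr R(#1)}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\bop}{\big[\begin{smallmatrix} V & E \\ 0 & X \end{smallmatrix}\big]}

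\begin{document}
\title[Brownian-type operators with arbitrary entry]
{Subnormality and $k$-hyponormality of Brownian-type operators with arbitrary entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian-type operator is a block matrix $T=\bop$ in which $V$ is an isometry, $V^*E=0$ and $X$ commutes with $E^*E$. Chavan, Jab{\l}o\'nski, Jung and Stochel characterized subnormality of $T$ by a condition on the Taylor spectrum of $(|X|,|E|)$, first for quasinormal and recently for subnormal $X$. We remove every assumption on $X$ by showing that $T$ is subnormal if and only if $X$ is subnormal and the spectral condition holds. This is the limiting case of a theorem of finite order. The spectral condition and $k$-hyponormality of $X$ imply $k$-hyponormality of $T$, which in turn implies the spectral condition and $(k-1)$-hyponormality of $X$. Neither implication can be reversed for any $k$. Finally, we drop the algebraic constraints as well, characterize subnormality of the resulting block matrices and identify their minimal normal extensions.
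\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, Hilbert spaces are complex and operators are bounded and linear. The space of operators from $\hh$ to $\kk$ is written $\ogr{\hh,\kk}$, and $\ogr{\hh}$ if $\kk=\hh$. The symbols $\jd{T}$, $\ob{T}$ and $|T|$ stand for the kernel, range and modulus of $T$. An operator $T\in\ogr{\hh}$ is {\em quasinormal} if it commutes with $T^*T$, and {\em subnormal} if it is the restriction of a normal operator to an invariant subspace. For an integer $k\Ge 0$, it is {\em $k$-hyponormal} if
\begin{align}\label{khyp}
\sum_{i,j=0}^k \is{T^if_j}{T^jf_i}\Ge 0,\quad f_0,\ldots,f_k\in\hh.
\end{align}
Every operator is $0$-hyponormal, and $1$-hyponormality is ordinary hyponormality. By the Bram-Halmos theorem \cite{Br,Co}, $T$ is subnormal if and only if it is $k$-hyponormal for every $k$. Hyponormal operators are {\em paranormal}, that is, $\|Tf\|^2\Le\|T^2f\|\|f\|$ for all $f\in\hh$.

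The Brownian isometries of Agler and Stankus \cite{AS} are represented by upper triangular block matrices of a special kind. Chavan, Jab{\l}o\'nski, Jung and Stochel isolated the relevant algebraic relations as follows.

\begin{dfn}[{\cite[Definition~1.1]{CJJS21}}]\label{defb}
Let $\hh_1$ and $\hh_2$ be nonzero Hilbert spaces. An operator
\begin{align}\label{brep}
T=\begin{bmatrix}V&E\\0&X\end{bmatrix}\in\ogr{\hh_1\oplus\hh_2}
\end{align}
is a {\em Brownian-type operator}, briefly a {\em B-operator}, if
\begin{gather}
V^*V=I,\label{b1}\\
V^*E=0,\label{b2}\\
XE^*E=E^*EX.\label{b3}
\end{gather}
\end{dfn}

By \eqref{b3}, $|E|$ commutes with $X$ and with $|X|$. Hence the Taylor spectrum $\sigma(|X|,|E|)$ is defined, and the space $\mcal:=\overline{\ob{|E|}}$ reduces $X$. The main result of \cite{CJJS21}, Theorem~1.2 there, states that a B-operator with quasinormal $X$ is subnormal if and only if
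\begin{align}\label{spec}
\sigma(|X|,|E|)\subseteq \dbbc_+\cup(\rbb_+\times\{0\}),
\end{align}
where $\rbb_+=[0,\infty)$ and $\dbbc_+=\{(s,t)\in\rbb_+^2\colon s^2+t^2\Le 1\}$. The same authors developed an extension theory for B-operators with subnormal $X$ in \cite{CJJS23}, and recently proved that the criterion \eqref{spec} remains valid for them (see \cite[Proposition~2.5 and Theorem~2.6]{CJJS26}). To our knowledge, this is the most general result available.

Both theorems rest on spectral measures attached to $X$, and they give no information about other entries. Moreover, $X$ is a compression of $T$ rather than a restriction, and such compressions do not usually inherit subnormality. Indeed, every contraction is the lower right entry of an isometry satisfying \eqref{b1} and \eqref{b2}. Our main result shows that under \eqref{b3} subnormality is inherited, and so it settles the problem for all B-operators.

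\begin{thm}\label{main}
Suppose $T=\bop$ is a B-operator. Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $T$ is subnormal,
\item[(ii)] $X$ is subnormal and \eqref{spec} holds,
\item[(iii)] $X$ is subnormal and $(X|_{\mcal},|E|\big|_{\mcal})$ is a spherical contraction,
\item[(iv)] $X$ is subnormal and $T$ is paranormal.
\end{enumerate}
\end{thm}

If $X$ is assumed subnormal in advance, the equivalence of (i)--(iii) is the result of \cite{CJJS26} quoted above. Our proof does not use it.

One may hope that the equivalence (i)$\Leftrightarrow$(ii) holds at every level of the Bram-Halmos criterion, with ``$k$-hyponormal'' in place of ``subnormal''. This is true in one direction. In the other, exactly one level is lost.

\begin{thm}\label{main2}
Suppose $T=\bop$ is a B-operator and $k\Ge 1$ is an integer. Then the following assertions hold{\em :}
\begin{enumerate}
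\item[(i)] if $X$ is $k$-hyponormal and \eqref{spec} holds, then $T$ is $k$-hyponormal,
\item[(ii)] if $T$ is $k$-hyponormal, then $X$ is $(k-1)$-hyponormal and \eqref{spec} holds.
\end{enumerate}
Moreover, for every $k\Ge 1$ and every $t\in(0,1)$, the converse of each of {\em (i)} and {\em (ii)} fails for some B-operator in which $|E|=tI$ and $X$ is a weighted shift.
\end{thm}

A necessary and sufficient condition for $k$-hyponormality of $T$, expressed in terms of $X$ and $|E|$ only, is given in Corollary~\ref{exact}. Our third theorem dispenses with the constraints \eqref{b1}--\eqref{b3}.

\begin{thm}\label{main3}
Let $T$ be any operator of the form \eqref{brep}. Then $T$ is subnormal if and only if $V$ is subnormal and, with $N\in\ogr{\kk}$ denoting its minimal normal extension, there exist a contraction $J\in\ogr{\hh_2,\kk}$ with $\ob{J}\perp\hh_1$ and a subnormal operator $S$ on $\overline{\ob{I-J^*J}}$ such that
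\begin{align}\label{sylv}
NJ-JX=E\quad\text{and}\quad (I-J^*J)^{1/2}X=S(I-J^*J)^{1/2}.
\end{align}
In this case $J$ and $S$ are unique, and the minimal normal extension of $T$ is unitarily equivalent to the orthogonal sum of those of $V$ and $S$.

Moreover, if $V$ is an isometry, then $T$ is subnormal if and only if the following three conditions hold{\em :}
\begin{enumerate}
\item[(a)] $V^*E=0$,
\item[(b)] the series $B:=\sum_{n=0}^{\infty}X^{*n}E^*EX^n$ converges strongly and $B\Le I$,
\item[(c)] $(I-B)^{1/2}X=S(I-B)^{1/2}$ for some subnormal $S$ on $\overline{\ob{I-B}}$.
\end{enumerate}
\end{thm}

Theorem~\ref{main3} shows that Theorem~\ref{main} is false without \eqref{b1} and false without \eqref{b3} (Examples~\ref{ex-comm} and \ref{ex-iso}), while \eqref{b2} is automatic for hyponormal $T$ (Remark~\ref{auto}). It also shows that the affirmative solution of the Cauchy dual subnormality problem in \cite[Corollary~6.2]{CJJS21} does not extend to subnormal entries (Example~\ref{ex-cd}).

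Theorems~\ref{main} and \ref{main2} are proved in Sections~\ref{S3}--\ref{S6}, and Theorem~\ref{main3} in Section~\ref{S7}. In place of representing measures we use positivity of hereditary forms, in the spirit of Agler \cite{Ag}. The key steps are Lemma~\ref{defect2} and the identity in Proposition~\ref{ident}.

Several ingredients have antecedents. The reduction to injective $E$ appears in \cite{CJJS26}. Lemma~\ref{defect}(i) is akin to the known fact that $k$-hyponormal contractions are $2k$-contractive (see \cite{AE} and the references therein). The form given by the defect operator of a subnormal contraction is used, in the cyclic finite rank case, in \cite[Lemma~3.2]{ST}. The proof of Theorem~\ref{main3} follows a standard pattern of dilation theory \cite{SF}, and the result may be viewed as a block matrix counterpart of Curto's criterion for back-step extensions of weighted shifts \cite{Cu}.

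\section{Prerequisites}\label{S2}
We write $\zbb_+$ for the set of nonnegative integers and $r(T)$ for the spectral radius of $T$. A commuting pair $(T_1,T_2)$ is a {\em spherical contraction} if $T_1^*T_1+T_2^*T_2\Le I$. We need the following two facts (see \cite[Theorem~2.1]{CJJS21} and \cite[\S 2.6.2]{Fu}, respectively).
\begin{gather}
\begin{minipage}{68ex}
{\em If $A_1,A_2$ are commuting positive operators and $\psi$ is a real polynomial, then $\sigma(A_1,A_2)\subseteq\rbb_+^2$ and $\sigma(\psi(A_1,A_2))=\psi(\sigma(A_1,A_2))$.}
\end{minipage}\label{smt}\\[1ex]
\begin{minipage}{68ex}
{\em If $T$ is paranormal, then $\|T\|=r(T)$.}
\end{minipage}\label{normaloid}
\end{gather}

Fix $X\in\ogr{\hh}$. For $k\in\zbb_+$, let $\cc_k(X)$ be the set of all selfadjoint $C\in\ogr{\hh}$ such that
\begin{align}\label{cone}
\sum_{i,j=0}^k\is{CX^ih_j}{X^jh_i}\Ge 0,\quad h_0,\ldots,h_k\in\hh.
\end{align}
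Thus $X$ is $k$-hyponormal if and only if $I\in\cc_k(X)$.

The following notation makes the sums in \eqref{cone} easy to handle. Let $\pp$ be the space of polynomials in two commuting indeterminates $z,\bar z$ with coefficients in $\hh$, and let $\pp_k$ consist of those of degree at most $k$ in $\bar z$. We put $x=z\bar z$ and let operators act on $\pp$ coefficientwise. A selfadjoint $C\in\ogr{\hh}$ determines a Hermitian form on $\pp$ by
\begin{align*}
[z^m\bar z^nf,z^p\bar z^qg]_C=\is{CX^{m+q}f}{X^{n+p}g},\quad f,g\in\hh.
\end{align*}
If $F=\sum_{j=0}^k\sum_m z^m\bar z^jf_{mj}$, then $[F,F]_C$ is the sum in \eqref{cone} with $h_j=\sum_mX^mf_{mj}$. Hence
\begin{align}\label{cone2}
C\in\cc_k(X)\iff [F,F]_C\Ge 0\text{ for all }F\in\pp_k.
\end{align}
It is immediate from the definition that
\begin{align}\label{rule1}
[xF,G]_C=[F,xG]_C=[F,G]_{X^*CX},\quad F,G\in\pp.
\end{align}
Likewise, if $R$ commutes with $X$, then
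\begin{align}\label{rule2}
[RF,RG]_C=[F,G]_{R^*CR},\quad\text{and}\quad [RF,G]_I=[F,G]_R\ \text{ if } R=R^*.
\end{align}

\begin{lem}\label{basic}
Let $X\in\ogr{\hh}$ and $k\in\zbb_+$. Then the following assertions hold{\em :}
\begin{enumerate}
\item[(i)] $\cc_k(X)$ is a convex cone closed in the weak operator topology,
\item[(ii)] if $C\in\cc_k(X)$ and $R$ commutes with $X$, then $R^*CR\in\cc_k(X)$,
\item[(iii)] if $L\Ge 0$ and $X^*LX=L$, then $L\in\cc_k(X)$ and
\begin{align*}
\sum_{i,j=0}^k\is{LX^ih_j}{X^jh_i}=\Big\|L^{1/2}\sum_{j=0}^kX^{k-j}h_j\Big\|^2,\quad h_0,\ldots,h_k\in\hh.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) is clear, and (ii) follows from \eqref{cone2} and \eqref{rule2}. For (iii), use $L=X^{*k}LX^k$ and then $L=X^{*(i+j)}LX^{i+j}$ to get
\begin{align*}
\is{LX^ih_j}{X^jh_i}=\is{LX^{k+i}h_j}{X^{k+j}h_i}=\is{LX^{k-j}h_j}{X^{k-i}h_i},
\end{align*}
and sum over $i$ and $j$.
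\end{proof}

\section{Positivity of defect operators}\label{S3}
In this section we compare $k$-hyponormality of an operator with positivity properties of its defect. We start with contractions.

\begin{lem}\label{defect}
Let $X\in\ogr{\hh}$ be a contraction and $k\in\zbb_+$. Then the following assertions hold{\em :}
\begin{enumerate}
\item[(i)] if $X$ is $(k+1)$-hyponormal, then $I-X^*X\in\cc_k(X)$,
\item[(ii)] if $I-X^*X\in\cc_k(X)$, then $X$ is $k$-hyponormal.
\end{enumerate}
\end{lem}
\begin{proof}
The linear map $\varPhi(C)=X^*CX$ on $\ogr{\hh}$ has norm at most $1$, and it preserves $\cc_k(X)$ by Lemma~\ref{basic}(ii).

(i) Fix $\rho\in(0,1)$ and put $C_\rho=(\mathrm{id}-\rho\varPhi)^2(I)$. If $F\in\pp_k$, then $(1-\rho x)F\in\pp_{k+1}$, so by \eqref{rule1} and \eqref{cone2},
\begin{align*}
[F,F]_{C_\rho}=[(1-\rho x)F,(1-\rho x)F]_I\Ge 0.
\end{align*}
Hence $C_\rho\in\cc_k(X)$. By Lemma~\ref{basic}(i),
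\begin{align*}
I-\rho X^*X=(\mathrm{id}-\rho\varPhi)^{-1}(C_\rho)=\sum_{n=0}^\infty\rho^n\varPhi^n(C_\rho)\in\cc_k(X).
\end{align*}
It remains to let $\rho\to1$.

(ii) The operators $X^{*n}X^n$ decrease strongly to a positive operator $L$ with $X^*LX=L$, and
\begin{align*}
I=L+\sum_{n=0}^\infty\varPhi^n(I-X^*X)
\end{align*}
in the strong operator topology. By Lemma~\ref{basic}, the right side belongs to $\cc_k(X)$.
\end{proof}

Next, we replace the bound $I$ by any selfadjoint operator commuting with $X$.

\begin{lem}\label{defect2}
Let $X,Z\in\ogr{\hh}$ be commuting operators such that $Z=Z^*$ and $X^*X\Le Z$, and let $k\in\zbb_+$. Then the following assertions hold{\em :}
\begin{enumerate}
\item[(i)] if $X$ is $(k+1)$-hyponormal, then $Z-X^*X\in\cc_k(X)$,
\item[(ii)] if $Z-X^*X\in\cc_k(X)$, then $X$ is $k$-hyponormal.
\end{enumerate}
\end{lem}
\begin{proof}
{\sc Case 1.} $Z$ is invertible.

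The operator $R=XZ^{-1/2}$ is a contraction commuting with $Z$. If a selfadjoint $C$ commutes with $Z$, then
\begin{align*}
\is{CX^ih_j}{X^jh_i}=\is{CR^iZ^{j/2}h_j}{R^jZ^{i/2}h_i}.
\end{align*}
So for every $n\in\zbb_+$, such a $C$ belongs to $\cc_n(X)$ if and only if it belongs to $\cc_n(R)$. In particular, $X$ is $n$-hyponormal if and only if $R$ is. Since $Z-X^*X=Z^{1/2}(I-R^*R)Z^{1/2}$, Lemma~\ref{basic}(ii) also gives
\begin{align*}
Z-X^*X\in\cc_k(X)\iff I-R^*R\in\cc_k(X)\iff I-R^*R\in\cc_k(R).
\end{align*}
Both assertions now follow from Lemma~\ref{defect} applied to $R$.

{\sc Case 2.} $Z$ is arbitrary.

For $\varepsilon>0$, let $\hh_\varepsilon$ be the spectral subspace of $Z$ corresponding to $[\varepsilon,\infty)$. The spaces $\hh_\varepsilon$ and $\jd{Z}$ reduce $X$ and $Z$, the union of the $\hh_\varepsilon$ is dense in $\jd{Z}^\perp$, and $X$ vanishes on $\jd{Z}$. Hence each of the positive operators $C=I$ and $C=Z-X^*X$ belongs to $\cc_n(X)$ if and only if $C|_{\hh_\varepsilon}\in\cc_n(X|_{\hh_\varepsilon})$ for all $\varepsilon>0$. Applying Case~1 on each $\hh_\varepsilon$ completes the proof.
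\end{proof}

\section{Fundamental properties of B-operators}\label{S4}
In this section $T=\bop$ is a B-operator, and the forms $[\cdot,\cdot]_C$ are those attached to $X\in\ogr{\hh_2}$. Set
\begin{align*}
A=E^*E\quad\text{and}\quad D=I-X^*X-A.
\end{align*}
By \eqref{b3}, $A$ commutes with $X$, $X^*$ and $D$. By \eqref{b1} and \eqref{b2},
\begin{align}\label{TT}
I-T^*T=0\oplus D.
\end{align}
Since $\hh_2=\mcal\oplus\jd{E}$ and both summands reduce $X$, we have
\begin{align}\label{split}
T=T_0\oplus X|_{\jd{E}},\quad\text{where } T_0:=T|_{\hh_1\oplus\mcal}.
\end{align}
Finally, the second coordinate of $T^n(g\oplus h)$ is $X^nh$. Therefore, for $f_j=g_j\oplus h_j$ and any selfadjoint $C\in\ogr{\hh_2}$,
\begin{align}\label{corner}
\sum_{i,j=0}^k\is{(0\oplus C)T^if_j}{T^jf_i}=\sum_{i,j=0}^k\is{CX^ih_j}{X^jh_i}.
\end{align}

We first show that a very weak assumption on $T$ forces the spectral condition.

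\begin{lem}\label{para}
The following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] \eqref{spec} holds,
\item[(ii)] $D|_{\mcal}\Ge0$, that is, $(X|_{\mcal},|E|\big|_{\mcal})$ is a spherical contraction,
\item[(iii)] $T_0$ is a contraction.
\end{enumerate}
These conditions hold whenever $T$ is paranormal. Moreover, they imply that the series $B=\sum_{n=0}^\infty X^{*n}AX^n$ converges strongly.
\end{lem}
\begin{proof}
The right side of \eqref{spec} is the set of points of $\rbb_+^2$ at which the polynomial $t^2(1-s^2-t^2)$ is nonnegative. By \eqref{smt}, (i) is thus equivalent to $AD\Ge0$. Since $AD=|E|D|E|$, this is (ii). The equivalence (ii)$\Leftrightarrow$(iii) follows from \eqref{TT}.

Suppose $T$ is paranormal. Let $\mcal_\varepsilon$ be the spectral subspace of $A$ corresponding to $[\varepsilon,\infty)$, where $\varepsilon>0$, and assume that it is nonzero. It reduces $X$, so $\hh_1\oplus\mcal_\varepsilon$ is invariant for $T$. The restriction $T_\varepsilon$ of $T$ to this space is paranormal and upper triangular, with diagonal entries $V$ and $X_\varepsilon:=X|_{\mcal_\varepsilon}$. By \eqref{normaloid},
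\begin{align*}
\|T_\varepsilon\|=r(T_\varepsilon)\Le\max\{1,\|X_\varepsilon\|\}.
\end{align*}
On the other hand, $\|T(0\oplus h)\|^2\Ge\|Xh\|^2+\varepsilon\|h\|^2$ for $h\in\mcal_\varepsilon$, so $\|T_\varepsilon\|>\|X_\varepsilon\|$. Hence $\|T_\varepsilon\|\Le1$. The union of the $\mcal_\varepsilon$ is dense in $\mcal$, which gives (iii).

Finally, assume (ii). Each $X^{*n}AX^n$ vanishes on $\jd{E}$, while for $h\in\mcal$,
\begin{align*}
\sum_{n=0}^\infty\|EX^nh\|^2\Le\sum_{n=0}^\infty\big(\|X^nh\|^2-\|X^{n+1}h\|^2\big)\Le\|h\|^2.
\end{align*}
The partial sums of the series are therefore increasing and bounded by $I$.
\end{proof}

Let $k\Ge1$. With $\boldsymbol h=(h_0,\ldots,h_k)\in\hh_2^{k+1}$ we associate
\begin{align}\label{FG}
\tilde h=\sum_{j=0}^kX^{k-j}h_j,\quad F=\sum_{j=0}^k\bar z^jh_j,\quad
G=\sum_{j=0}^{k-1}\bar z^j(1+x+\dots+x^{k-j-1})h_j.
\end{align}
Note that $F\in\pp_k$ and $G\in\pp_{k-1}$. Define
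\begin{align}\label{theta}
\varTheta_k(\boldsymbol h)=[F-AG,F-AG]_I+[G,G]_{AD}+\sum_{n=0}^{k-1}\|EX^n\tilde h\|^2.
\end{align}
The next result expresses the Bram-Halmos form of $T$ through forms attached to $X$ without raising the order.

\begin{pro}\label{ident}
Suppose \eqref{spec} holds. Let $k\Ge1$ and $f_j=g_j\oplus h_j\in\hh_1\oplus\hh_2$ for $j=0,\ldots,k$. Then
\begin{align*}
\sum_{i,j=0}^k\is{T^if_j}{T^jf_i}=\|\tilde g\|^2+\varTheta_k(\boldsymbol h),
\end{align*}
where $\tilde g$ is the first coordinate of $\sum_{j=0}^kT^{k-j}f_j$.
\end{pro}
\begin{proof}
The positive operator $B$ of Lemma~\ref{para} satisfies
\begin{align}\label{stein}
B-X^*BX=A.
\end{align}
By \eqref{b1}, \eqref{b2} and \eqref{stein}, the operator $L=I\oplus B$ satisfies $T^*LT=L$. We write the identity operator as $L+(0\oplus(I-B))$, and apply Lemma~\ref{basic}(iii) to the first summand and \eqref{corner} to the second. Since $\sum_jT^{k-j}f_j=\tilde g\oplus\tilde h$, we obtain
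\begin{align}\label{step1}
\sum_{i,j=0}^k\is{T^if_j}{T^jf_i}=\|\tilde g\|^2+\is{B\tilde h}{\tilde h}+[F,F]_I-[F,F]_B.
\end{align}
Iterating \eqref{stein} gives
\begin{align}\label{step2}
\is{B\tilde h}{\tilde h}=\sum_{n=0}^{k-1}\|EX^n\tilde h\|^2+\is{BX^k\tilde h}{X^k\tilde h}.
\end{align}
Put $H=\bar z^k\sum_{j=0}^kz^{k-j}h_j$. By the definition of the form, the last term in \eqref{step2} is $[H,H]_B$. Moreover,
\begin{align*}
H=\sum_{j=0}^k\bar z^jx^{k-j}h_j=F-(1-x)G.
\end{align*}
By \eqref{rule1} and \eqref{stein}, $[(1-x)G,\cdot\,]_B=[G,\cdot\,]_A$. Hence
\begin{align}\label{step3}
[H,H]_B=[F,F]_B-2\,\mathrm{Re}\,[G,F]_A+[G,G]_{A-X^*AX}.
\end{align}
Since $A$ commutes with $X$, we have $A-X^*AX=A^2+AD$, and by \eqref{rule2},
\begin{align}\label{step4}
[F,F]_I-2\,\mathrm{Re}\,[G,F]_A+[G,G]_{A^2}=[F-AG,F-AG]_I.
\end{align}
Substituting \eqref{step2} and \eqref{step3} into \eqref{step1} and using \eqref{step4}, we get the asserted formula.
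\end{proof}

\begin{cor}\label{exact}
Let $k\Ge1$. A B-operator $T$ is $k$-hyponormal if and only if \eqref{spec} holds and $\varTheta_k(\boldsymbol h)\Ge0$ for all $\boldsymbol h\in\hh_2^{k+1}$.
\end{cor}
\begin{proof}
Sufficiency is immediate from Proposition~\ref{ident}. If $T$ is $k$-hyponormal, then it is paranormal, so \eqref{spec} holds by Lemma~\ref{para}. The vector $\tilde g$ is the sum of $g_k$ and a vector independent of $g_k$. So for any $\boldsymbol h$ we can arrange that $\tilde g=0$, and Proposition~\ref{ident} yields $\varTheta_k(\boldsymbol h)\Ge0$.
\end{proof}

\section{Proof of the main result and some consequences}\label{S5}
We first prove the two implications of Theorem~\ref{main2}. Its ``moreover'' part is the subject of Section~\ref{S6}.

\begin{proof}[Proof of Theorem~\ref{main2}{\em (i)} and {\em (ii)}]
An orthogonal sum is $k$-hyponormal if and only if its summands are. If $E=0$, then $T=V\oplus X$ and both assertions are trivial. Otherwise, by \eqref{split} and Lemma~\ref{para}, we may replace $T$ by $T_0$ and assume that $E$ is injective. Then \eqref{spec} is equivalent to $D\Ge0$, that is, to the contractivity of $T$.

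(i) The operator $Z=I-A$ commutes with $X$, and $Z-X^*X=D\Ge0$. By Lemma~\ref{defect2}(i), $D\in\cc_{k-1}(X)$, and so $AD=|E|D|E|\in\cc_{k-1}(X)$ by Lemma~\ref{basic}(ii). Since $F-AG\in\pp_k$ and $G\in\pp_{k-1}$, all three terms in \eqref{theta} are nonnegative. By Corollary~\ref{exact}, $T$ is $k$-hyponormal.

(ii) As $T$ is paranormal, Lemma~\ref{para} shows that \eqref{spec} holds, so $T$ is a contraction. Lemma~\ref{defect}(i) applied to $T$, together with \eqref{TT}, gives $0\oplus D\in\cc_{k-1}(T)$. By \eqref{corner}, this means that
\begin{align}\label{Dcone}
D\in\cc_{k-1}(X).
\end{align}
Now Lemma~\ref{defect2}(ii) with $Z=I-A$ shows that $X$ is $(k-1)$-hyponormal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(iv) The operator $T$ is $k$-hyponormal for every $k$, and in particular paranormal. By Theorem~\ref{main2}(ii), $X$ is also $k$-hyponormal for every $k$. By the Bram-Halmos theorem, $X$ is subnormal.

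(iv)$\Rightarrow$(iii)$\Rightarrow$(ii) These implications are contained in Lemma~\ref{para}.

(ii)$\Rightarrow$(i) Apply Theorem~\ref{main2}(i) for every $k$ and use the Bram-Halmos theorem again.
\end{proof}

We record two consequences. The first is immediate from Theorem~\ref{main} and Lemma~\ref{para}.

\begin{cor}
A B-operator $T=\bop$ with injective $E$ is subnormal if and only if $T$ is a contraction and $X$ is subnormal.
\end{cor}

For entries with thin spectrum, such as compact operators, subnormality is already decided at the second level.

\begin{cor}
Suppose $T=\bop$ is a B-operator and $\sigma(X)$ has planar measure zero. Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $T$ is subnormal,
\item[(ii)] $T$ is $2$-hyponormal,
\item[(iii)] $X$ is normal and \eqref{spec} holds.
\end{enumerate}
\end{cor}
\begin{proof}
By Putnam's inequality \cite{Pu}, a hyponormal operator whose spectrum has planar measure zero is normal. So (ii)$\Rightarrow$(iii) follows from Theorem~\ref{main2}(ii). The implication (iii)$\Rightarrow$(i) follows from Theorem~\ref{main}, and (i)$\Rightarrow$(ii) is obvious.
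\end{proof}

\section{Optimality of the orders of hyponormality}\label{S6}
Fix $t\in(0,1)$ and put $c=1-t^2$. Let $m$ be the normalized area measure on the disc $\{\zeta\in\cbb\colon|\zeta|^2\Le c\}$. We begin with a classical extremal problem.

\begin{lem}\label{chris}
Let $\alpha\in\{0,1\}$ and $n\in\zbb_+$. If $u$ is a complex polynomial in $\zeta,\bar\zeta$ of degree at most $n$ in $\bar\zeta$, then
\begin{align*}
\int\Big(1-\frac{|\zeta|^2}{c}\Big)^{\alpha}|u|^2\,dm\Ge\frac{|u(0)|^2}{(n+1)(n+1+\alpha)}.
\end{align*}
Equality holds for some such $u$ with $u(0)=1$.
\end{lem}
\begin{proof}
Averaging $u$ over rotations preserves $u(0)$ and does not increase the integral. So we may assume that $u=p(|\zeta|^2/c)$, where $p$ is a polynomial of degree at most $n$. The integral then equals $\int_0^1(1-y)^\alpha|p(y)|^2dy$. The orthonormal polynomials for this weight are the rescaled Jacobi polynomials
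\begin{align*}
p_j(y)=\sqrt{2j+\alpha+1}\,P_j^{(\alpha,0)}(2y-1),
\end{align*}
and $p_j(0)^2=2j+\alpha+1$ (see \cite[(4.1.4) and (4.3.3)]{Sz}). Expand $p$ in this basis and apply the Cauchy-Schwarz inequality, noting that
\begin{align*}
\sum_{j=0}^n(2j+\alpha+1)=(n+1)(n+1+\alpha).
\end{align*}
Equality holds for the multiples of $\sum_{j=0}^np_j(0)p_j$.
\end{proof}

\begin{proof}[Proof of the ``moreover'' part of Theorem~\ref{main2}]
For $\delta\in[0,\frac12]$, let $\hh_2$ be the completion of $\cbb[\zeta]$ with respect to the inner product
\begin{align*}
\is{p}{q}=\int p\bar q\,dm-\delta\,p(0)\overline{q(0)},
\end{align*}
and let $X$ be multiplication by $\zeta$. The monomials are orthogonal, with $\|1\|^2=1-\delta$ and $\|\zeta^n\|^2=c^n/(n+1)$ for $n\Ge1$. So $X$ is the weighted shift whose squared weights are
\begin{align*}
\frac{c}{2(1-\delta)},\quad\frac{2c}{3},\quad\frac{3c}{4},\quad\frac{4c}{5},\quad\ldots
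\end{align*}
Let $V$ be the unilateral shift on $\hh_1=\hh_2\oplus\hh_2\oplus\cdots$ and let $Eh=(th,0,0,\ldots)$. Then $T_\delta=\bop$ is a B-operator with $|E|=tI$. Since $D=cI-X^*X\Ge0$, it satisfies \eqref{spec}.

By density, it suffices to test our forms on elements $F\in\pp$ with coefficients in $\cbb[\zeta]$. For such $F$, let $\hat F$ be the polynomial in $\zeta,\bar\zeta$ obtained by substituting $z=\zeta$ and $\bar z=\bar\zeta$. The definition of the forms and \eqref{rule1} give
\begin{align}\label{forms}
\begin{aligned}
[F,F]_I&=\int|\hat F|^2dm-\delta|\hat F(0)|^2,\\
[F,F]_D&=c\int\Big(1-\frac{|\zeta|^2}{c}\Big)|\hat F|^2dm-c\,\delta|\hat F(0)|^2.
\end{aligned}
\end{align}
By Lemma~\ref{chris}, for every $n\in\zbb_+$,
\begin{align}
X\text{ is $n$-hyponormal}&\iff\delta\Le\frac1{(n+1)^2},\label{thr1}\\
D\in\cc_n(X)&\iff\delta\Le\frac1{(n+1)(n+2)}.\label{thr2}
\end{align}
(The threshold \eqref{thr1} for perturbations of the Bergman shift is known; cf.\ \cite{JL,AE}.)

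We first disprove the converse of (i). Put
\begin{align*}
\delta_k=\frac{c}{(k+1)^2}+\frac{t^2}{k(k+1)},
\end{align*}
so that $(k+1)^{-2}<\delta_k<\frac12$. Take $h_0,\ldots,h_k\in\cbb[\zeta]$ and let $F$ and $G$ be as in \eqref{FG}. Then $\hat F(0)=\hat G(0)=h_0(0)$, so the polynomial associated with $F-AG$ takes the value $c\,h_0(0)$ at $0$. By \eqref{theta}, \eqref{forms} and Lemma~\ref{chris},
\begin{align*}
\varTheta_k(\boldsymbol h)&\Ge c^2\Big(\frac1{(k+1)^2}-\delta\Big)|h_0(0)|^2+t^2c\Big(\frac1{k(k+1)}-\delta\Big)|h_0(0)|^2\\
&=c\,(\delta_k-\delta)\,|h_0(0)|^2.
\end{align*}
Hence, for $\delta=\delta_k$, the operator $T_\delta$ is $k$-hyponormal by Corollary~\ref{exact}, whereas $X$ is not $k$-hyponormal by \eqref{thr1}.

We now disprove the converse of (ii). If $k\Ge2$, take $\delta=k^{-2}$. Then $X$ is $(k-1)$-hyponormal by \eqref{thr1}, but $D\notin\cc_{k-1}(X)$ by \eqref{thr2}. Since $E$ is injective, $k$-hyponormality of $T_\delta$ would imply \eqref{Dcone}, so $T_\delta$ is not $k$-hyponormal. If $k=1$, take $\delta=\frac12$. The unit vector $f=0\oplus\sqrt2$ satisfies
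\begin{align*}
\|T_\delta f\|^2=t^2+c=1\quad\text{and}\quad\|T_\delta^2f\|^2=t^2+ct^2+\tfrac23c^2=1-\tfrac13c^2<1.
\end{align*}
Thus $T_\delta$ is not paranormal, hence not hyponormal. This completes the proof.
\end{proof}

\begin{rem}
For every $k\Ge1$, the B-operator $T_{\delta_k}$ is $k$-hyponormal and satisfies \eqref{spec}, yet it is not subnormal by Theorem~\ref{main}. So subnormality of $X$ cannot be omitted from any of the conditions (ii)--(iv) of that theorem. \hfill$\diamondsuit$
\end{rem}

\section{Block matrices without algebraic constraints}\label{S7}
Recall that a normal extension $N\in\ogr{\kk}$ of an operator on $\hh$ is minimal if and only if $\kk=\bigvee_{n\Ge0}N^{*n}\hh$. Minimal normal extensions are unique up to a unitary equivalence fixing $\hh$ (see \cite[Chapter~II]{Co}).

\begin{proof}[Proof of Theorem~\ref{main3}]
Write $D_J=(I-J^*J)^{1/2}$. Suppose that $N$, $J$ and $S$ are as in the statement. Since $\ob{J}\perp\hh_1$, the formula
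\begin{align*}
\varLambda(g\oplus h)=(g+Jh)\oplus D_Jh
\end{align*}
defines an isometry, and \eqref{sylv} gives $\varLambda T=(N\oplus S)\varLambda$. Thus $T$ is unitarily equivalent to a restriction of the subnormal operator $N\oplus S$, and so it is subnormal.

Conversely, let $M$ be a minimal normal extension of $T$. The space $\kk=\bigvee_{n\Ge0}M^{*n}\hh_1$ reduces $M$, and $N=M|_{\kk}$ is a minimal normal extension of $V$. Let $P$ be the orthogonal projection onto $\kk$ and put $Jh=Ph$ for $h\in\hh_2$. Then $J$ is a contraction with $\ob{J}\perp\hh_1$. Applying $P$ and $I-P$ to the equality $Mh=Eh+Xh$, we get
\begin{align*}
NJh=Eh+JXh\quad\text{and}\quad M(I-P)h=(I-P)Xh.
\end{align*}
In particular, the closure $\hh'$ of $(I-P)\hh_2$ is invariant for $M$. Since $\|D_Jh\|=\|(I-P)h\|$, the map $D_Jh\mapsto(I-P)h$ extends to a unitary operator from $\overline{\ob{I-J^*J}}$ onto $\hh'$. It transforms $M|_{\hh'}$ into a subnormal operator $S$ satisfying \eqref{sylv}. The minimality of $M$ gives $\kk^\perp=\bigvee_{n\Ge0}M^{*n}\hh'$. Hence $M|_{\kk^\perp}$ is a minimal normal extension of $M|_{\hh'}$, which proves the assertion about minimal normal extensions.

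To prove uniqueness, let $Y$ be the difference of two admissible operators $J$. Then $NY=YX$ and $\ob{Y}\perp\hh_1$, so
\begin{align*}
\is{Yh}{N^{*n}g}=\is{YX^nh}{g}=0,\quad h\in\hh_2,\ g\in\hh_1,\ n\in\zbb_+.
\end{align*}
By minimality, $Y=0$. The operator $S$ is then determined by \eqref{sylv}.

Assume finally that $V$ is an isometry. By the Wold decomposition, $N$ is unitary and $\kk\ominus\hh_1=\bigoplus_{n\Ge0}N^{*(n+1)}\jd{V^*}$. So the contractions $J$ with $\ob{J}\perp\hh_1$ are exactly the operators
\begin{align*}
Jh=\sum_{n=0}^\infty N^{*(n+1)}J_nh,
\end{align*}
where $J_n\in\ogr{\hh_2,\jd{V^*}}$ and $J^*J=\sum_{n}J_n^*J_n\Le I$. For such $J$,
\begin{align*}
(NJ-JX)h=J_0h+\sum_{n=0}^\infty N^{*(n+1)}(J_{n+1}-J_nX)h.
\end{align*}
Hence $NJ-JX=E$ if and only if $J_n=EX^n$ for all $n\in\zbb_+$. It follows that this equation has an admissible solution if and only if (a) and (b) hold, and then $J^*J=B$. The second equation in \eqref{sylv} becomes (c).
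\end{proof}

The rest of this section examines the role of each constraint in Definition~\ref{defb}.

\begin{rem}\label{auto}
Let $T$ be a hyponormal operator of the form \eqref{brep} with $V$ isometric. For $g\in\hh_1$,
\begin{align*}
\|T^*Tg-g\|^2\Le\|T^2g\|^2-2\|Tg\|^2+\|g\|^2=0.
\end{align*}
The second coordinate of $T^*Tg$ is $E^*Vg$, so \eqref{b2} holds automatically. \hfill$\diamondsuit$
\end{rem}

If $X$ is normal, then \eqref{b3} is automatic too.

\begin{cor}
Let $T$ be of the form \eqref{brep} with $V$ isometric and $X$ normal. Then $T$ is subnormal if and only if $T$ is a B-operator satisfying \eqref{spec}.
\end{cor}
\begin{proof}
By Theorem~\ref{main}, we only need to show that subnormality of $T$ implies \eqref{b2} and \eqref{b3}. The former is Theorem~\ref{main3}(a). Let $M$ be a normal extension of the operator $S$ in Theorem~\ref{main3}(c), and regard $Y=(I-B)^{1/2}$ as a map into the space of $M$. Then $YX=MY$, and the Fuglede-Putnam theorem gives $XY^*=Y^*M$. Hence $Y^*Y=I-B$ commutes with $X$. As $X$ is normal, so does $E^*E=B-X^*BX$.
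\end{proof}

In the examples below, $W_{\alpha,\beta}$ is the weighted shift on $\ell^2$ with positive weights $\alpha,\beta,\beta,\ldots$. It is subnormal if $\alpha\Le\beta$, with Berger measure supported in $\{0,\beta^2\}$, and it is not hyponormal if $\alpha>\beta$.

\begin{exa}\label{ex-comm}
We show that Theorem~\ref{main} fails in every respect without \eqref{b3}. Let $V$ be a unilateral shift of infinite multiplicity, $\hh_2=\ell^2$ and $U\in\ogr{\hh_2,\hh_1}$ an isometry with $V^*U=0$.

If $X$ is any contraction and $E=U(I-X^*X)^{1/2}$, then $T$ is an isometry. So subnormality of $T$ does not imply that of $X$.

Now let $X=W_{\alpha,\beta}$ and $E=2^{-1/2}UP_0$, where $P_0$ is the orthogonal projection onto the span of the first basis vector. Then $|X|$ and $|E|$ commute, and
\begin{align*}
\sigma(|X|,|E|)=\{(\alpha,2^{-1/2}),(\beta,0)\}.
\end{align*}
Since $EX=0$, we have $B=\frac12P_0$ and $(I-B)^{1/2}X(I-B)^{-1/2}=W_{\sqrt2\alpha,\beta}$. By Theorem~\ref{main3}, $T$ is subnormal if and only if $\sqrt2\alpha\Le\beta$. For $(\alpha,\beta)=(\sqrt2,2)$, both $T$ and $X$ are subnormal but \eqref{spec} fails. For $\alpha=\beta=\frac12$, $X$ is quasinormal and \eqref{spec} holds but $T$ is not subnormal. \hfill$\diamondsuit$
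\end{exa}

\begin{exa}\label{ex-iso}
The condition \eqref{b1} cannot be relaxed to quasinormality of $V$. Let $\kk$ have an orthonormal basis $\{u_n,v_n\colon n\in\zbb\}$, and set $Nu_n=u_{n+1}$ and $Nv_n=\frac12v_{n+1}$. Let $\hh_1$ be the closed span of the basis vectors with $n\Ge0$. Then $V=N|_{\hh_1}$ is quasinormal and $N$ is its minimal normal extension. On $\hh_2=\cbb^2$, with its standard basis $e_0,e_1$, define
\begin{align*}
Xe_0=\tfrac14e_1,\quad Xe_1=0,\quad Ee_0=\tfrac12u_0,\quad Ee_1=\tfrac12v_0.
\end{align*}
Then \eqref{b2} and \eqref{b3} hold. The equations \eqref{sylv} are satisfied by
\begin{align*}
Je_0=\tfrac12(u_{-1}+v_{-2}),\quad Je_1=v_{-1},\quad S=0,
\end{align*}
where $J^*J=\mathrm{diag}(\frac12,1)$. So $T$ is subnormal, although $X$ is a nonzero nilpotent operator. \hfill$\diamondsuit$
\end{exa}

The {\em Cauchy dual} $T'=T(T^*T)^{-1}$ of a left-invertible B-operator need not satisfy \eqref{b3}, but Theorem~\ref{main3} still applies to it. By \cite[Corollary~6.2]{CJJS21}, $T'$ is subnormal if $T^*T\Ge I$ and $X$ is quasinormal. Our last example shows that this fails for subnormal $X$, even if $T$ is a $2$-isometry, that is, $T^{*2}T^2-2T^*T+I=0$. The first $2$-isometries with non-subnormal Cauchy duals were found in \cite{ACJS}.

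\begin{exa}\label{ex-cd}
Let $V$ and $U$ be as in Example~\ref{ex-comm}, and take $E=U$ and $X=W_{\alpha,1}$ with $0<\alpha<1$. Then $T$ is a B-operator with subnormal entry $X$. It is a $2$-isometry because $T^*T-I=0\oplus X^*X$ and $X^{*2}X^2=X^*X$. With $\varOmega=I+X^*X$, we have
\begin{align*}
T'=\begin{bmatrix}V&U\varOmega^{-1}\\0&X\varOmega^{-1}\end{bmatrix},\qquad X\varOmega^{-1}=W_{\alpha/(1+\alpha^2),\,1/2}.
\end{align*}
Summing a geometric series, we find that the operator $B$ associated with $T'$ satisfies
\begin{align*}
I-B=\mathrm{diag}\Big(\frac{\alpha^2(5+3\alpha^2)}{3(1+\alpha^2)^2},\frac23,\frac23,\ldots\Big).
\end{align*}
Therefore $(I-B)^{1/2}X\varOmega^{-1}(I-B)^{-1/2}=W_{\gamma,1/2}$, where $\gamma^2=2/(5+3\alpha^2)>\frac14$. This shift is not subnormal, so by Theorem~\ref{main3} neither is $T'$. \hfill$\diamondsuit$
\end{exa}

\begin{thebibliography}{99}
\bibitem{AE} G. T. Adams, G. R. Exner, $k$-hyponormality and $n$-contractivity for Agler-type shifts, {\em J. Operator Theory} {\bf 71} (2014), 585--600.

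\bibitem{Ag} J. Agler, Hypercontractions and subnormality, {\em J. Operator Theory} {\bf 13} (1985), 203--217.

\bibitem{AS} J. Agler, M. Stankus, $m$-isometric transformations of Hilbert space, I, II, III, {\em Integral Equations Operator Theory} {\bf 21} (1995), 383--429; {\bf 23} (1995), 1--48; {\bf 24} (1996), 379--421.

\bibitem{ACJS} A. Anand, S. Chavan, Z. J. Jab{\l}o\'nski, J. Stochel, A solution to the Cauchy dual subnormality problem for $2$-isometries, {\em J. Funct. Anal.} {\bf 277} (2019), 108292.

\bibitem{Br} J. Bram, Subnormal operators, {\em Duke Math. J.} {\bf 22} (1955), 75--94.

\bibitem{CJJS21} S. Chavan, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Taylor spectrum approach to Brownian-type operators with quasinormal entry, {\em Ann. Mat. Pura Appl.} {\bf 200} (2021), 881--922; arXiv:1910.02872.

\bibitem{CJJS23} S. Chavan, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Lifting Brownian-type operators with subnormal entry, arXiv:2304.07968.

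\bibitem{CJJS26} S. Chavan, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Subnormality of $B$-operators of class $\mathscr S$, arXiv:2611.31997.

\bibitem{Co} J. B. Conway, {\em The theory of subnormal operators}, Amer. Math. Soc., Providence, RI, 1991.

\bibitem{Cu} R. E. Curto, Quadratically hyponormal weighted shifts, {\em Integral Equations Operator Theory} {\bf 13} (1990), 49--66.

\bibitem{Fu} T. Furuta, {\em Invitation to linear operators}, Taylor \& Francis, London, 2001.

\bibitem{JL} I. B. Jung, C. Li, A formula for $k$-hyponormality of backstep extensions of subnormal weighted shifts, {\em Proc. Amer. Math. Soc.} {\bf 129} (2001), 2343--2351.

\bibitem{Pu} C. R. Putnam, An inequality for the area of hyponormal spectra, {\em Math. Z.} {\bf 116} (1970), 323--330.

\bibitem{ST} R. P. Sharma, S. Trivedi, Subnormality of Cauchy duals of cyclic analytic $2$-isometries with finite rank defect, arXiv:2612.41183.

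\bibitem{Sz} G. Szeg\H{o}, {\em Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{SF} B. Sz.-Nagy, C. Foia\c{s}, {\em Harmonic analysis of operators on Hilbert space}, North-Holland, Amsterdam, 1970.
\end{thebibliography}
\end{document}
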